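\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\Symp}{\mathrm{Symp}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}{Definition}[section]

\begin{document}

\title[Linked Dehn twists in higher dimensions]{Linked Dehn twists in higher dimensional manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Koberda's theorem from curves on surfaces to Lagrangian spheres. In a Liouville domain of dimension at least four with $2c_1=0$, high powers of the Dehn twists along finitely many Lagrangian spheres generate a right-angled Artin group, provided that any two of the spheres are disjoint or are linked in the sense of Floer theory. The bound on the powers is explicit. When the dimension is divisible by four, we also prove that the twist along a linked sphere has positive stable commutator length in the full symplectic mapping class group. Both results hold for spherical twists, in particular on K3 surfaces.
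\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background and main results}
Let $M$ be a connected Liouville domain of dimension $2n\ge4$ with $2c_1(M)=0$, and let $\Symp_c(M)$ be the group of symplectomorphisms that are the identity near $\partial M$. A parametrized Lagrangian sphere $L\subset M$ has a \emph{Dehn twist} $\tau_L\in\Symp_c(M)$. It is supported near $L$, and away from $L$ it is a time change of the geodesic flow of the round sphere. A basic problem about the symplectic mapping class group $\pi_0\Symp_c(M)$ is to find the relations among these twists.

For surfaces, the problem has a complete answer once the twists are raised to high powers. The \emph{right-angled Artin group} $A(\Gamma)$ of a finite graph $\Gamma$ has a generator $v_j$ for each vertex and a commutation relation for each edge. Koberda \cite{Kob} proved that high powers of the twists along finitely many distinct curves generate $A(\Gamma)$, where $\Gamma$ records which curves are disjoint. Runnels \cite{Run} made this effective.

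In higher dimensions, Keating \cite{Kea} proved that the twists along \emph{two} spheres generate a free group if their Floer cohomology has rank at least two and the spheres are not isomorphic in the Fukaya category. See \cite{Vol} for a categorical version. For more spheres, the results known to us concern special configurations. These include Dynkin diagrams \cite{KS,ST,BT}, where one can apply \cite{CP}, and collections that generate free groups \cite{Lic,Kim}. To our knowledge, it has remained open whether Koberda's theorem holds for a general collection of Lagrangian spheres. We show that it does.

We fix a coefficient field $\K$ and write $h(L,L')=\dim\HF^*(L,L')$.

\begin{defi}\label{cond*}
Two Lagrangian spheres are \emph{linked} if $h(L,L')\ne0$ and they are not isomorphic, up to a shift, in the Fukaya category. Spheres $L_1,\dots,L_m$ \emph{satisfy condition (*)} if any two of them are disjoint or linked.
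\end{defi}

Two spheres are linked whenever $h(L,L')\notin\{0,2\}$, for instance when they meet transversely in one point. Examples are given in Section \ref{examples}. Our first main theorem is the following.

\begin{thm}\label{raag}
Let $L_1,\dots,L_m\subset M$ satisfy condition (*). Let $\Gamma$ be the graph in which $j$ and $l$ are adjacent when $L_j\cap L_l=\varnothing$, and let $h_0=\max_{j\ne l}h(L_j,L_l)$. If $|N_j|\ge h_0+63$ for all $j$, then
\[
A(\Gamma)\to\pi_0\Symp_c(M),\qquad v_j\mapsto\tau_{L_j}^{N_j},
\]
is injective. Furthermore, if $w\in A(\Gamma)$ is not conjugate to a product of powers of pairwise commuting generators, then there are Lagrangian spheres $L,L'$ with
\[
\limsup_{k\to\infty}\frac1k\log h(L,w^kL')\ge\log4 .
\]
\end{thm}

So the only relations among high powers are the ones forced by disjointness. For $n=2$ the square of a Dehn twist is smoothly isotopic to the identity, and for even $N_j$ the whole subgroup is invisible to smooth topology.

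The same method gives information about the full mapping class group. Endo and Kotschick \cite{EK} and Korkmaz \cite{Kor} proved that on a closed surface of genus at least two, the number of commutators needed to express the $k$-th power of a Dehn twist grows linearly in $k$. Our second main theorem is a higher dimensional counterpart. It requires no knowledge of generators or relations for $\pi_0\Symp_c(M)$.

\begin{thm}\label{scl}
Suppose that $n$ is even, and let $b=b_n(M)$. Let $L\subset M$ be a Lagrangian sphere that is linked with some other Lagrangian sphere. Then there is a homogeneous quasimorphism
\[
\bar Q:\pi_0\Symp_c(M)\to\R\quad\text{with}\quad\bar Q(\tau_L)=1
\]
and defect at most $6000\cdot3^b$. In particular, if $\tau_L^k$ is a product of $g$ commutators, then $|k|\le12000\cdot3^b\,g$.
\end{thm}

Both proofs take place in the Fukaya category, and they apply to other categories. The terms used below are recalled in Section \ref{spherical}.

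\begin{thm}\label{categ}
Let $\cD$ be a proper dg-enhanced triangulated category over $\K$, and let $n\ge2$.
\begin{enumerate}
\item Let $E_1,\dots,E_m$ be $n$-spherical objects, no two of which are isomorphic up to shift. Then Theorem \ref{raag} holds for their twists in $\mathrm{Aut}(\cD)$, with $j$ and $l$ adjacent when $\Hom^*(E_j,E_l)=0$.
\item Suppose that $n$ is even and that the numerical Grothendieck group of $\cD$ is free of finite rank $b$. Then Theorem \ref{scl} holds in $\mathrm{Aut}(\cD)$ for the twist along any $n$-spherical object that is linked with another one.
\end{enumerate}
\end{thm}

Our setting parallels Wang's study of linked twist maps on plumbings of Lagrangian tori \cite{Wang}, which builds on the eggbeater maps of \cite{PS,AG}. There, each syllable of a word in long twists produces a Floer-theoretic quantity that is linear in the length of the twist. These contributions cannot cancel, because the orbits wind around the tori and so lie in different classes of the free product $\pi_1(T_1)*\pi_1(T_2)$.

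A sphere has no fundamental group to record winding. We use instead the loop space homology $H_*(\Omega S^n;\K)=\K[t]$, and we prove that the relevant modules over it are always free. This plays a role similar to that of the free product hypothesis. It also gives a \emph{twisting number} of one sphere relative to another around a third, with the formal properties of the annular projections of Masur and Minsky \cite{MM}.

\begin{rmk}
The proofs use the $\Z$-grading, so we make no claim when $2c_1(M)\neq0$. We also do not know whether Theorem \ref{scl} holds for odd $n$. The parity of $n$ is used only to divide the spheres into finitely many pairwise linked families.
\end{rmk}

\subsection{Organization and outline of the proof}
The proof has three steps.
\begin{itemize}
\item Rank of a long twist: we show that $h(Y,\tau_E^kX)$ differs from $|k|\,h(E,X)h(E,Y)$ by at most $h(Y,X)$. For curves this is classical \cite[Proposition 3.4]{FM}. Keating \cite{Kea} proved a lower bound with a bounded factor in place of $|k|$, and we follow her in using modules over $H^*(S^n)$.
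\item Twisting numbers: we define $t_E(Y,X)$ by comparing positive and negative twists. It is additive up to a universal constant, and it satisfies a version of Behrstock's inequality \cite{Beh}.
\item Words and counts: we follow the twisting numbers along a longest chain of syllables to prove Theorem \ref{raag}. We add up the large twisting numbers with signs to prove Theorem \ref{scl}. The use of projections for these two purposes goes back, for surfaces, to \cite{CLM,Run} and to Bestvina, Bromberg and Fujiwara \cite{BBF1,BBF2}.
\end{itemize}

Section \ref{examples} contains examples, and Section \ref{prelim} collects the background. In Section \ref{linked} we state the properties of twisting numbers and deduce the main theorems. In Section \ref{rank} we prove those properties.

\section{Constructions of examples}\label{examples}

\subsection{Plumbings of spheres}
Let $M$ be a plumbing of copies of $T^*S^n$ along a finite connected simple graph with at least one edge. Then $c_1(M)=0$. Any two zero sections are disjoint or meet transversely in one point, so they satisfy condition (*) with $h_0=1$. Theorem \ref{raag} applies as soon as $|N_j|\ge64$, whatever the graph. If $n$ is even, Theorem \ref{scl} applies to every zero section.

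\subsection{Calabi--Yau varieties}
Let $Z$ be a smooth complex projective variety of dimension $n\ge2$ with trivial canonical bundle and $H^j(\mathcal O_Z)=0$ for $0<j<n$. Every line bundle is a spherical object of $D^b(Z)$. Any $n+1$ consecutive powers of a very ample line bundle generate $D^b(Z)$, so each spherical object is linked with infinitely many line bundles. For even $n$, Theorem \ref{categ} therefore shows that \emph{every} spherical twist has positive stable commutator length in $\mathrm{Aut}\,D^b(Z)$. This includes projective K3 surfaces of any Picard rank.

\section{Preliminaries}\label{prelim}

\subsection{Spherical objects}\label{spherical}
Let $\cD$ be a dg-enhanced triangulated category over $\K$. We assume that it is \emph{proper}, meaning that
\[
h(X,Y):=\dim\Hom^*(X,Y)=\sum_j\dim\Hom(X,Y[j])
\]
is always finite. An object $E$ is \emph{$n$-spherical} if $\Hom^*(E,E)\cong H^*(S^n;\K)$ and, for every $X$, composition
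\begin{equation}\label{pairing}
\Hom^j(X,E)\otimes\Hom^{n-j}(E,X)\to\Hom^n(E,E)
\end{equation}
is a perfect pairing. In particular $h(X,E)=h(E,X)$. We fix $n\geq 2$ and omit it from the terminology.

The \emph{twist} $T_E$ is defined by the exact triangle
\begin{equation}\label{triangle}
\Hom^*(E,X)\otimes E\to X\xrightarrow{\ \eta\ }T_EX\to .
\end{equation}
It is an autoequivalence, and $T_EE\cong E[1-n]$. If $h(E,F)=0$ for a spherical object $F$, then $T_EF\cong F$, and $T_E$ commutes with $T_F$. See \cite{ST} and \cite[Section 5]{Sei}.

A \emph{class} is a spherical object up to isomorphism and shift. Two classes $E,F$ are \emph{orthogonal} if $h(E,F)=0$, and \emph{linked} if they are distinct and not orthogonal.

\subsection{Some Floer theory}\label{floer}
Let $\cD$ be the derived Fukaya category of $M$, as constructed in \cite{Sei}. Since $n\ge2$, a Lagrangian sphere $L$ is exact, has a unique Pin structure, and has a grading that is unique up to shift. By Poincar\'e duality in Floer cohomology it defines a class. We use the following result.

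\begin{thm}[{\cite[Corollary 17.17]{Sei}}]\label{seidel}
Give $\tau_L$ the grading that is trivial outside its support. Then $\tau_L(L')\cong T_L(L')$ in $\cD$ for every closed exact Lagrangian brane $L'$.
\end{thm}

A symplectomorphism preserves the ungraded Floer groups of spheres and their products. Two spheres define the same class exactly when the product $\HF(L',L)\otimes\HF(L,L')\to\HF(L,L)$ is onto. Also, a symplectic isotopy moves a sphere by an exact isotopy. Hence $\pi_0\Symp_c(M)$ acts on the classes of Lagrangian spheres.

We treat two settings at once.
\begin{enumerate}
\item[(I)] $G=\pi_0\Symp_c(M)$, and $\cS$ is the set of classes of Lagrangian spheres.
\item[(II)] $G=\mathrm{Aut}(\cD)$, and $\cS$ is the set of all classes in $\cD$.
\end{enumerate}
In both, $G$ acts on $\cS$ and contains, for each $E\in\cS$, a twist that acts as $T_E$. The action preserves the numbers $h(Y,T_E^kX)$, because a conjugate of the twist along $E$ is a twist along the image of $E$.

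\subsection{Modules over the cohomology of a sphere}
Let $A=\K[\epsilon]/(\epsilon^2)$ with $\deg\epsilon=n$. For degree reasons, any dg algebra with cohomology $A$ is quasi-isomorphic to $A$. We work in the derived category of right dg $A$-modules. The following lemma is a standard case of Koszul duality; compare \cite{Kea}.

\begin{lem}\label{koszul}
We have $\Ext_A^*(\K,\K)=\K[t]$ with $\deg t=1-n$, and $\dim\Ext^*_A(\K,A)=1$. A module with finite dimensional cohomology is a direct sum of shifts of $\K$ and of modules $P_j$, $j\ge1$. Here $P_1=A$, each $P_j$ is an iterated extension of shifts of $A$, and $\dim\Ext_A^*(P_j,P_j)=2j$.
\end{lem}

\begin{proof}
The first statement follows from the periodic resolution of $\K$ and the isomorphism $A\cong A^\vee[-n]$. Filtering a minimal $A_\infty$-model by degree shows that a module with finite dimensional cohomology is an iterated extension of shifts of $\K$. The algebra $\K[t]$ is free, so it is intrinsically formal. Thus $\mathrm{RHom}_A(\K,-)$ identifies these modules with the perfect dg $\K[t]$-modules. The latter are direct sums of shifts of $\K[t]$ and of $\K[t]/(t^j)$. Let $P_j$ correspond to $\K[t]/(t^j)$.
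\end{proof}

\subsection{Words and quasimorphisms}\label{words}
A word in the letters $v_j^{\pm1}$ is \emph{reduced} if no sequence of commutations makes a letter adjacent to its inverse. Every element of $A(\Gamma)$ is conjugate to one represented by a \emph{cyclically reduced} word, and all powers of such a word are reduced \cite{Ser}.

A function $Q:G\to\R$ is a \emph{quasimorphism} of defect at most $\Delta$ if $|Q(gg')-Q(g)-Q(g')|\le\Delta$ for all $g,g'$. Its homogenization $\bar Q(g)=\lim Q(g^k)/k$ has defect at most $2\Delta$. On a product of $g\geq1$ commutators, $|\bar Q|$ is at most $2g-1$ times the defect of $\bar Q$. See \cite[Chapter 2]{Cal}.

\section{Linked twists and twisting numbers}\label{linked}

The following proposition contains all the Floer-theoretic information that we need. It is proved in Section \ref{rank}.

\begin{prop}\label{twisting}
Let $E$ be a class, and let $X,Y,Z$ be classes linked with $E$. The limit
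\[
t_E(Y,X)=\lim_{k\to\infty}\frac{h(Y,T_E^kX)-h(Y,T_E^{-k}X)}{2\,h(E,X)\,h(E,Y)}
\]
exists and has the following properties.
\begin{enumerate}
\item[(i)] $t_E(X,Y)=-t_E(Y,X)$, and $t_E(Y,T_EX)=t_E(Y,X)+1$.
\item[(ii)] $|t_E(Y,X)|\,h(E,X)\,h(E,Y)\le h(Y,X)$.
\item[(iii)] $|t_E(Y,X)+t_E(X,Z)-t_E(Y,Z)|\le20$.
\item[(iv)] If $F$ is linked with $E$ and with $X$, then $|t_E(F,X)\,t_F(E,X)|\le1$.
\item[(v)] If $u$ is a product of powers of twists along pairwise orthogonal classes, each orthogonal to $E$, then $|t_E(X,uX)|\le20$.
\end{enumerate}
\end{prop}

By Section \ref{floer}, $t_{gE}(gY,gX)=t_E(Y,X)$ for all $g\in G$. We record a consequence of the proposition.

\begin{lem}\label{finite}
Let $\cY$ be a set of pairwise linked classes, and let $X,Z$ be classes. Only finitely many $D\in\cY$ are linked with $X$ and $Z$ and satisfy $|t_D(X,Z)|\ge23$.
\end{lem}

\begin{proof}
Let $D\ne D'$ be two such classes. By (iv) we may assume that $|t_{D'}(D,X)|\le1$. Then $|t_{D'}(D,Z)|\ge2$ by (iii), so $|t_D(D',Z)|\le1$ by (iv), and so $|t_D(X,D')|\ge2$ by (iii). Now (ii) gives $h(X,D')\ge2h(X,D)$. The positive integers $h(X,D)$ are therefore distinct, and by (ii) they are at most $h(X,Z)$.
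\end{proof}

A \emph{marking} of such a set $\cY$ is an ordered pair $\mu=(X_0,X_1)$ of distinct elements of $\cY$. As an argument of $t_D$, for $D\in\cY$, the symbol $\mu$ stands for $X_0$ if $D\ne X_0$ and for $X_1$ if $D=X_0$. For distinct $D,D'\in\cY$ we have
\begin{equation}\label{behr}
\min\{|t_D(D',\mu)|,\ |t_{D'}(D,\mu)|\}\le1 .
\end{equation}
Indeed, this is (iv) unless $D$ or $D'$ is $X_0$, in which case one of the two numbers is zero. For two markings we put
\[
\cL(\mu,\nu)=\{D\in\cY:|t_D(\mu,\nu)|\ge70\}.
\]
This set is finite by Lemma \ref{finite}. The next proposition is proved in Section \ref{count}.

\begin{prop}\label{cocycle}
There is a real function $q$ on pairs of markings of $\cY$, determined by the twisting numbers alone, with the following properties.
\begin{enumerate}
\item[(a)] $|q(\mu_1,\mu_2)+q(\mu_2,\mu_3)-q(\mu_1,\mu_3)|\le3000$.
\item[(b)] $|q(\mu,\nu)|\le\sum_{D\in\cL(\mu,\nu)}|t_D(\mu,\nu)|$.
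\item[(c)] If $\cL(\mu,\nu)=\{E\}$ and $t_E(\mu,\nu)=k\ge500$, then $q(\mu,\nu)=k-500$.
\end{enumerate}
\end{prop}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorems \ref{raag} and \ref{categ}(1)]
Let $E_1,\dots,E_m$ be the given classes. Two of them are orthogonal if the corresponding vertices of $\Gamma$ are adjacent, and linked otherwise. We let $A(\Gamma)$ act through $v_j\mapsto T_{E_j}^{N_j}$. Let $w\ne1$. After conjugation, we may assume that $w$ is a cyclically reduced word.

\textbf{Step 1}: Suppose that the letters of $w$ commute pairwise. If $v_j$ occurs with total exponent $e\ne0$, then $w$ takes the object $E_j$ to $E_j[eN_j(1-n)]$. This is not isomorphic to $E_j$, since $\Hom^*(E_j,E_j)$ is bounded. So $w$ is nontrivial in setting (II). In setting (I), a compactly supported isotopy from $w$ to the identity would lift to gradings that are trivial near $\partial M$, and would give such an isomorphism. So $w$ is nontrivial there too.

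From now on, $w$ contains two generators that do not commute. It is enough to prove the growth estimate, since this implies that $w$ acts nontrivially on $\cS$.

\textbf{Step 2}: Fix $k\ge1$. Using commutations, write the reduced word $w^k$ as $g_1\cdots g_r$ with as few syllables $g_s=v_{j(s)}^{e_s}$ as possible. Then $e_s\ne0$, and two syllables with the same generator are separated by a syllable that does not commute with it.

Consider the partial order on syllables generated by the relations $s\prec s'$, where $s<s'$ and $E_{j(s)}$ is linked with $E_{j(s')}$. Incomparable syllables have distinct commuting generators. The \emph{axis} of $g_s$ is the class $g_1\cdots g_{s-1}E_{j(s)}$.

Axes do not change when commuting letters are interchanged. So we may compute them in any linear extension of $\prec$. For the same reason, every axis has the form $w^lw'E_j$, where $0\le l<k$ and $w'$ is a prefix of $w$.

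Choose a longest chain $s_1\prec\dots\prec s_p$, and let $D_1,\dots,D_p$ be its axes. The two non-commuting generators alternate in $w^k$, so $p\ge2k$. Since $s_1$ is minimal, $D_1$ is one of the $E_j$. Consecutive elements of the chain are adjacent in some linear extension, so $D_i$ is linked with $D_{i+1}$. We claim that
\begin{equation}\label{local}
|t_{D_i}(D_{i-1},D_{i+1})|\ge23\qquad(1<i<p).
\end{equation}

Let $E',E,E''$ be the classes $E_{j(s)}$ for $s=s_{i-1},s_i,s_{i+1}$. The syllables strictly between $s_{i-1}$ and $s_{i+1}$ are pairwise incomparable, because the chain is longest. So some linear extension contains the consecutive block
\[
g_{s_{i-1}}\cdot u\cdot g_{s_i}\cdot g_{s_{i+1}},
\]
where $u$ is a product of powers of twists along pairwise orthogonal classes, each orthogonal to $E$. Let $g$ be the product of all syllables up to and including $g_{s_{i-1}}$, and let $g_{s_i}$ act as $T_E^{N}$. Then
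\[
D_{i-1}=gE',\qquad D_i=gE,\qquad D_{i+1}=g\,T_E^NuE''.
\]
By (i), the twisting number in \eqref{local} equals $N+t_E(E',uE'')$. By (i) and (ii), $|t_E(E',E'')|\le h_0$. So $|t_E(E',uE'')|\le h_0+40$ by (iii) and (v). Since $|N|\ge h_0+63$, the claim follows.

\textbf{Step 3}: We show by induction that, for $1<i<p$, the class $D_1$ is linked with $D_i$ and $|t_{D_i}(D_1,D_{i+1})|\ge2$. For $i=2$ this follows from \eqref{local}.

Assume it for $i$. Then $D_{i+1}\ne D_1$ by (i), and (ii) gives
\begin{equation}\label{double}
h(D_1,D_{i+1})\ge2\,h(D_1,D_i)>0 .
\end{equation}
So $D_1$ is linked with $D_{i+1}$, and $|t_{D_{i+1}}(D_i,D_1)|\le1$ by (iv). If $i+1<p$, then (iii) and \eqref{local} give $|t_{D_{i+1}}(D_1,D_{i+2})|\ge2$. This completes the induction.

By \eqref{double}, $h(D_1,D_p)\ge2^{p-2}\ge4^{k-1}$. So for every $k$ there are $l<k$, a prefix $w'$ of $w$, and indices $j,j'$ with
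\[
h(E_j,w^lw'E_{j'})\ge4^{k-1}.
\]
There are finitely many triples $(j,w',j')$, so one of them occurs for infinitely many $k$. Along those $k$ we have $l\to\infty$. The growth estimate follows with $L=E_j$ and $L'=w'E_{j'}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{scl} and \ref{categ}(2)]
Let $E$ be the given class, and let $F$ be linked with it.

\textbf{Step 1}: We divide the orbit $G\cdot E$ into pairwise linked families. Let $\Lambda$ be the lattice spanned by the classes in $\cS$, modulo the radical of the Euler form $\chi$. It has rank at most $b$. In setting (I), this is because $\chi$ is the intersection form of $H_n(M)$ up to sign. Since $n$ is even, $\chi$ is symmetric, $\chi(D,D)=2$ for all $D\in\cS$, and $T_D$ acts on $\Lambda$ as a reflection.

The \emph{color} of a class is its image in $\Lambda/3\Lambda$ up to sign. If $D,D'$ have the same color, then $\chi(D,D')\equiv\pm2\pmod 3$, so they are not orthogonal. Hence the set $\cY_c$ of classes of color $c$ in $G\cdot E$ is pairwise linked.

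At most $3^b$ colors occur, and $G$ permutes them transitively. Squares of twists preserve every color. The classes $E$ and $T_F^2E$ have the same color, and they are distinct because $t_F(E,T_F^2E)=2$. So every $\cY_c$ has a marking $\mu_c$. For the color of $E$, we choose a marking whose first entry is $E$.

\textbf{Step 2}: Define
\[
Q(g)=\sum_cq(\mu_{gc},\,g\mu_c).
\]
Apply Proposition \ref{cocycle}(a) to the markings $\mu_{gg'c}$, $g\mu_{g'c}$ and $gg'\mu_c$, and sum over $c$. Since $q$ is $G$-invariant, this shows that $Q$ is a quasimorphism of defect at most $3000\cdot3^b$.

\textbf{Step 3}: We evaluate $Q$ on $g=T_E^{k}$, for large even $k$. For the color of $E$, we have $t_E(\mu_c,g\mu_c)=k$, and $t_D(\mu_c,g\mu_c)=t_D(E,E)=0$ for $D\ne E$. By (c), this color contributes $k-500$.

Let $c$ be another color, and let $\mu=\mu_c$ and $D\in\cY_c$. If $D$ is orthogonal to $E$, then $|t_D(\mu,g\mu)|\le20$ by (v). Otherwise $D$ is linked with $E$. Since $gE=E$, (iii) gives
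\[
\bigl|t_D(\mu,g\mu)-t_D(\mu,E)+t_{g^{-1}D}(\mu,E)\bigr|\le20 .
\]
So if $D\in\cL(\mu,g\mu)$, then $D$ or $g^{-1}D$ belongs to the set of those $D'\in\cY_c$ with $|t_{D'}(\mu,E)|\ge25$. By Lemma \ref{finite}, this set is finite, and it does not depend on $k$. The numbers $t_{D'}(\mu,E)$ are therefore bounded as well. By (b), the color $c$ contributes a quantity bounded independently of $k$.

Thus $Q(T_E^k)=k+O(1)$ for positive even $k$, and $\bar Q(T_E)=1$. The bounds on the defect and on the number of commutators follow from Section \ref{words}.
\end{proof}

\subsection{Proof of Proposition \ref{cocycle}}\label{count}
The error in (iii) prevents us from simply adding up the large twisting numbers. We therefore measure each of them between its neighbors, and then optimize.

\begin{proof}
\textbf{Step 1}: We order $\cL(\mu,\nu)$. Let $D\ne D'$ be two of its elements. By \eqref{behr} we may assume that $|t_{D'}(\mu,D)|\le1$. Using (iii) and \eqref{behr} alternately, we get
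\begin{equation}\label{order}
\begin{aligned}
|t_{D'}(\mu,D)|&\le1,&|t_{D'}(D,\nu)|&\ge49,\\
|t_D(D',\nu)|&\le1,&|t_D(\mu,D')|&\ge49.
\end{aligned}
\end{equation}
In this case we write $D<D'$. The relation can be read off from $\mu$ alone, and also from $\nu$ alone.

Suppose that $D<D'<D''$. By \eqref{order} and (iii), $|t_{D'}(D,D'')|\ge70-42>1$. So $D\ne D''$, and $|t_{D''}(D,D')|\le1$ by (iv). Since $|t_{D''}(\mu,D')|\le1$, we get $|t_{D''}(\mu,D)|\le22$. This excludes $D''<D$. Hence $<$ is a total order.

\textbf{Step 2}: We define $q$. Let $\cL^+(\mu,\nu)$ be the subset of $\cL(\mu,\nu)$ where $t_D(\mu,\nu)>0$. For $B=\{D_1<\dots<D_r\}\subset\cL^+(\mu,\nu)$, put $D_0=\mu$, $D_{r+1}=\nu$, and
\[
s(B)=\sum_{i=1}^r\bigl(t_{D_i}(D_{i-1},D_{i+1})-500\bigr).
\]
By \eqref{order} and (iii),
\begin{equation}\label{term}
|t_{D_i}(D_{i-1},D_{i+1})-t_{D_i}(\mu,\nu)|\le42 .
\end{equation}
Let $P(\mu,\nu)\ge0$ be the maximum of $s(B)$ over all subsets $B$, including the empty one. Define
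\[
q(\mu,\nu)=P(\mu,\nu)-P(\nu,\mu).
\]
Properties (b) and (c) follow from the definition and \eqref{term}.

Removing an element of $B$ changes at most two other terms of $s(B)$, each by at most $84$. So each term of a maximizing set is at least $-168$. By \eqref{term}, each of its elements satisfies
\begin{equation}\label{deep}
t_D(\mu,\nu)\ge290 .
\end{equation}

\textbf{Step 3}: Fix three markings, and let $\{i,j,l\}=\{1,2,3\}$. Say that $D\in\cY$ has \emph{type $i$} if $|t_D(\mu_j,\mu_l)|<70$, and that it is \emph{central} if it has no type. If $D$ has two types, then all three twisting numbers are less than $160$ in absolute value. By \eqref{deep}, an element of a maximizing set has at most one type.

Let $D<D'$ in $\cL(\mu_i,\mu_j)$. By \eqref{behr}, either $|t_D(D',\mu_l)|\le1$ or $|t_{D'}(D,\mu_l)|\le1$. Together with \eqref{order}, this shows that $D$ has type $i$ or $D'$ has type $j$. In particular, at most one element of $\cY$ is central. Moreover, among the elements of $\cL(\mu_i,\mu_j)$ with at most one type, those of type $i$ come first, then the central one, and then those of type $j$.

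\textbf{Step 4}: Write $P_{ij}=P(\mu_i,\mu_j)$. We show that
\begin{equation}\label{tripod}
P_{13}+P_{21}+P_{32}\le P_{12}+P_{23}+P_{31}+3000 .
\end{equation}
Choose maximizing sets for the three terms on the left. Apart from the central element, they have the form
\[
O_1\cup I_3,\qquad O_2\cup I_1,\qquad O_3\cup I_2,
\]
where $O_i$ and $I_i$ consist of elements of type $i$. By \eqref{deep} and (iii), the sets
\[
O_1\cup I_2,\qquad O_2\cup I_3,\qquad O_3\cup I_1
\]
are contained in $\cL^+(\mu_1,\mu_2)$, $\cL^+(\mu_2,\mu_3)$ and $\cL^+(\mu_3,\mu_1)$, respectively. We add the central element, if there is one, to each new set for which its twisting number is positive.

The order on $O_i$ and on $I_i$ is determined by $\mu_i$, so it is unchanged. By Step 3, a non-central element has the same neighbors as before, unless it is the last element of some $O_i$ or the first element of some $I_i$. Each of these at most six terms changes by at most $42+90+42=174$.

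If there is a central element $D$, put $t_{ij}=t_D(\mu_i,\mu_j)$ and $t_{ij}^+=\max(t_{ij},0)$. By \eqref{term}, it contributes at most $t_{13}^++t_{21}^++t_{32}^+$ to the old sets. It contributes at least $t_{12}^++t_{23}^++t_{31}^+-3\cdot542$ to the new ones. The two sums of positive parts differ by $t_{13}+t_{32}+t_{21}$, which is at most $20$ in absolute value.

The total loss is at most $6\cdot174+3\cdot542+20<3000$, which proves \eqref{tripod}. Interchanging $\mu_2$ and $\mu_3$ gives the opposite estimate, and (a) follows.
\end{proof}

\section{The rank of a long twist}\label{rank}
In this section we prove Proposition \ref{twisting}. We fix a spherical object $E$ and write $T=T_E$.

For spherical objects $X,Y$, put $V_X=\Hom^*(E,X)$. Let $S(Y,X)$ be the image of the composition map
\[
\Hom^*(Y,X)\to\Hom_\K(V_Y,V_X),
\]
and let $r(Y,X)=\dim S(Y,X)$. We call $S(Y,X)$ \emph{full} if it is all of $\Hom_\K(V_Y,V_X)$. Since $T$ is an autoequivalence that fixes $E$ up to shift, $r(TY,TX)=r(Y,X)$. By functoriality,
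\begin{equation}\label{compose}
S(X,Z)\circ S(Y,X)\subset S(Y,Z).
\end{equation}

We use two lemmas, which are proved at the end of the section. In both, $X$ and $Y$ are spherical objects linked with $E$, and we write $v=h(E,X)$ and $v'=h(E,Y)$.

\begin{lem}\label{long}
For all $k\in\Z$, we have $\bigl|\,h(Y,T^kX)-|k|\,vv'\,\bigr|\le h(Y,X)$.
\end{lem}

\begin{lem}\label{onestep}
We have $h(Y,TX)=h(Y,X)+vv'-2\,r(X,Y)$.
\end{lem}

\subsection{Proof of Proposition \ref{twisting}}

\begin{proof}
Put $f(k)=h(Y,T^kX)$. Apply Lemma \ref{onestep} once as it stands, with $T^{k-1}X$ in place of $X$, and once with $(X,Y)$ replaced by $(Y,T^kX)$. This gives
\begin{equation}\label{incr}
f(k)-f(k-1)=vv'-2\,r(T^{k-1}X,Y)=2\,r(Y,T^kX)-vv'.
\end{equation}

\textbf{Step 1}: We prove existence, (i), (ii) and (iv). By \eqref{incr}, the integer $f(k)-|k|vv'$ does not increase as $k$ moves away from $0$ in either direction. It is bounded below by Lemma \ref{long}. So it is eventually equal to a constant $c_\pm\le f(0)$ as $k\to\pm\infty$, and
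\[
t_E(Y,X)=\frac{c_+-c_-}{2vv'} .
\]
Replacing $X$ by $TX$ adds $\pm vv'$ to $c_\pm$. Interchanging $X$ and $Y$ replaces $f(k)$ by $f(-k)$. This proves (i).

Lemma \ref{long}, applied to $T^{-k}X$ with exponent $2k$, gives $f(k)+f(-k)\ge2kvv'$ for $k\ge0$. Hence $c_++c_-\ge0$, and
\[
|c_+-c_-|\le2\max(c_+,c_-)\le2f(0).
\]
This is (ii). In the situation of (iv), it gives
\[
|t_E(F,X)|\,h(E,X)\le h(F,X),\qquad|t_F(E,X)|\,h(F,X)\le h(E,X).
\]
Multiplying these proves (iv).

\textbf{Step 2}: We claim that
\begin{equation}\label{self}
S(X,T^kX)\text{ is full for }k\ge6,\qquad S(T^kX,X)=0\text{ for }k\ge5 .
\end{equation}
Take $Y=X$. Then $f(0)=2$, and $f(k)\ge kv^2-2$ by Lemma \ref{long}. Summing \eqref{incr} gives
\[
\sum_{j\ge0}r(T^jX,X)\le2 .
\]
The term with $j=0$ is nonzero, because of the identity of $X$. By \eqref{incr}, $r(X,T^kX)=v^2-r(T^{k-1}X,X)$. So $S(X,T^kX)$ is full for all $k\ge2$, with at most one exception.

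By \eqref{compose}, the exponents for which it is full are closed under addition. For $k\ge6$ the sets $\{2,k-2\}$ and $\{3,k-3\}$ are disjoint, so one of them avoids the exception. This proves the first part of \eqref{self}. The second follows from the formula for $r(X,T^kX)$.

\textbf{Step 3}: We prove (iii). By Step 1 and \eqref{incr}, $r(Y,T^kX)$ equals $0$ for $k\ll0$ and equals $vv'$ for $k\gg0$. So we may define
\[
a(Y,X)=\min\{k:S(Y,T^kX)\ne0\}.
\]
Write $a=a(Y,X)$, and let $k\ge a+12$. Consider the compositions
\[
Y\to T^6Y\to T^{a+6}X\to T^kX .
\]
The middle space $S$ is nonzero, and the outer two are full by \eqref{self}. Hence $S(Y,T^kX)$ is full. Summing \eqref{incr} gives, for large $k$,
\[
t_E(Y,X)=-k+\sum_{j\le k}\frac{r(Y,T^jX)}{vv'} .
\]
The summands lie in $[0,1]$, vanish for $j<a$, and equal $1$ for $j\ge a+12$. Therefore
\begin{equation}\label{ta}
-11\le t_E(Y,X)+a(Y,X)\le1 .
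\end{equation}

Now let $a'=a(X,Z)$, and consider the compositions
\[
Y\to T^aX\to T^{a+6}X\to T^{a+6+a'}Z .
\]
The outer spaces $S$ are nonzero and the middle one is full. So some composition is nonzero, and $a(Y,Z)\le a+a'+6$. By \eqref{ta},
\[
t_E(Y,Z)\ge t_E(Y,X)+t_E(X,Z)-19 .
\]
Interchanging $Y$ and $Z$ and using (i) gives the opposite estimate. This proves (iii).

\textbf{Step 4}: We prove (v). Let $F$ be orthogonal to $E$. We first show that $t_E(X,T_F^kX)$ is bounded for $k\ge0$.

Let $C$ be the cone of the composite $X\to T_F^kX$ of the maps $\eta$ for $F$. It is an iterated extension of the objects $\Hom^*(F,T_F^jX)\otimes F[1]$, for $0\le j<k$. Hence $\Hom^*(E,C)=0$, and the map $X\to T_F^kX$ induces an isomorphism $V_X\to V_{T_F^kX}$. So $a(X,T_F^kX)\le0$.

For a lower bound we use the grading. The space $\Hom^*(F,T_F^jX)$ is $\Hom^*(F,X)$ with degrees raised by $j(n-1)$. Also $\Hom^*(T^cX,F)\cong\Hom^*(X,F)$ for all $c$, because $TF\cong F$. So there is a number $d$, independent of $c$ and of $k\geq0$, such that
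\[
\Hom^i(T^cX,C)=0\quad\text{for }i<d .
\]

The space $V_{T^cX}$ is $V_X$ with degrees raised by $c(n-1)$, while $V_{T_F^kX}\cong V_X$ as graded spaces. So there is $c_0\ge5$, independent of $k$, with the following property. If $c\ge c_0$, then any homogeneous morphism $T^cX\to T_F^kX$ with nonzero image in $S(T^cX,T_F^kX)$ has degree less than $d$. Such a morphism factors through $X$. But $S(T^cX,X)=0$ by \eqref{self}, so no such morphism exists. Hence $a(X,T_F^kX)>-c_0$. By \eqref{ta}, $t_E(X,T_F^kX)$ is bounded for $k\ge0$. By (i) and invariance, it is bounded for all $k\in\Z$.

Finally, consider the abelian group generated by the twists occurring in $u$. It fixes the class $E$, so (iii) shows that $u\mapsto t_E(X,uX)$ is a quasimorphism of defect at most $20$. It is bounded on each of finitely many generating cyclic subgroups, so it is bounded. Since
\[
|t_E(X,u^jX)|\ge j\,\bigl(|t_E(X,uX)|-20\bigr)
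\]
for all $j\ge1$, we conclude that $|t_E(X,uX)|\le20$.
\end{proof}

\subsection{Proof of Lemma \ref{long}}
The main point is that the $A$-module associated with $X$ has none of the summands $P_j$ of Lemma \ref{koszul}. These are the summands that could cause cancellation in a long twist.

\begin{proof}
The endomorphism dg algebra of $E$ is quasi-isomorphic to $A$. So $\Phi=\mathrm{RHom}(E,-)$ is an exact functor from $\cD$ to the derived category of $A$-modules, with $\Phi E=A$. Let $\langle E\rangle$ be the triangulated subcategory generated by $E$.

\textbf{Step 1}: For $C\in\langle E\rangle$ and any object $Z$, the maps
\begin{equation}\label{ff}
\Hom^*(C,Z)\to\Ext_A^*(\Phi C,\Phi Z),\qquad\Hom^*(Z,C)\to\Ext^*_A(\Phi Z,\Phi C)
\end{equation}
are isomorphisms. By the five lemma, it is enough to take $C=E$. The first map is then the identity of $\Hom^*(E,Z)$. For the second, the isomorphism $A\cong A^\vee[-n]$ identifies $\Ext_A^*(\Phi Z,A)$ with the dual of $\Hom^*(E,Z)$. The map becomes the one given by the perfect pairing \eqref{pairing}.

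\textbf{Step 2}: If $Z$ is spherical and is not a shift of $E$, then $\Phi Z$ is a direct sum of $h(E,Z)$ shifts of $\K$.

Suppose not. By Lemma \ref{koszul}, some shift of some $P_j$ is a direct summand of $\Phi Z$. By Step 1, this summand is $\Phi C$ for some $C\in\langle E\rangle$. Again by Step 1, the inclusion and the projection lift to morphisms $C\to Z\to C$ whose composite is the identity.

The composite in the other order is a nonzero idempotent of $\Hom^0(Z,Z)=\K$, so it is the identity. Thus $Z\cong C$, and
\[
2=h(Z,Z)=\dim\Ext_A^*(P_j,P_j)=2j .
\]
So $j=1$ and $Z$ is a shift of $E$, a contradiction.

\textbf{Step 3}: Let $k\ge0$. By Step 2, each
\[
R_j=\Ext_A^*(\K,\Phi T^jX)
\]
is a free module over $\Ext_A^*(\K,\K)=\K[t]$. The morphism $\eta:T^jX\to T^{j+1}X$ induces a $\K[t]$-linear map $R_j\to R_{j+1}$. By \eqref{triangle}, the cone of $\eta$ is a sum of $v$ shifts of $E$. Since $\dim\Ext_A^*(\K,A)=1$, the dimensions of the kernel and the cokernel of this map add up to $v$.

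A free $\K[t]$-module has no nonzero finite dimensional submodule. So the map is injective, and its cokernel has dimension $v$. It follows that $R_0\to R_k$ is injective, with cokernel of dimension $kv$.

Let $C_k\in\langle E\rangle$ be the cone of the composite $X\to T^kX$. We have shown that $\dim\Ext_A^*(\K,\Phi C_k)=kv$. By Step 2, $\Phi Y$ is a sum of $v'$ shifts of $\K$. So \eqref{ff} gives
\[
h(Y,C_k)=kvv' .
\]
The long exact sequence of the triangle $X\to T^kX\to C_k$ now proves the lemma for $k\ge0$. For $k<0$, use $h(Y,T^kX)=h(X,T^{-k}Y)$.
\end{proof}

\subsection{Proof of Lemma \ref{onestep}}

\begin{proof}
By \eqref{triangle}, $h(Y,TX)=h(Y,X)+vv'-2\operatorname{rank}\pi$, where
\[
\pi:\Hom^*(E,X)\otimes\Hom^*(Y,E)\to\Hom^*(Y,X)
\]
is composition. Since $X$ is spherical, $\Hom^*(X,Y)$ is dual to $\Hom^*(Y,X)$ by composition into $\Hom^n(X,X)$.

An element $g\in\Hom^*(X,Y)$ annihilates the image of $\pi$ exactly when $x\circ y\circ g$ has zero component in degree $n$, for all $x\in\Hom^*(E,X)$ and $y\in\Hom^*(Y,E)$. By \eqref{pairing} for $X$, this means that $y\circ g=0$ for all $y$. By \eqref{pairing} for $E$, this means that $y\circ g\circ x$ has zero component in degree $n$ for all $x$ and $y$, and hence that $g\circ x=0$ for all $x$.

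So the annihilator of the image of $\pi$ is the kernel of $\Hom^*(X,Y)\to S(X,Y)$. Therefore $\operatorname{rank}\pi=r(X,Y)$.
\end{proof}

\end{document}
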